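\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\mes}{\operatorname{mes}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\psum}{\sideset{}{'}\sum}

\begin{document}

\title[Lower order terms for real algebraic numbers]{Lower order terms in the distribution\\ of real algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi_n(Q,I)$ count the algebraic numbers of degree $n$ and naive height at most $Q$ in an interval $I$. Koleda found the leading term of this function, with a remainder $O(Q^n)$ for $n\ge3$. We determine that remainder up to $O(Q^{n-1}\ln^3Q)$, uniformly in $I$, and show that the exponent $n-1$ in the resulting formula is best possible. For a fixed interval whose endpoints are not too well approximable by rationals, the formula consists of explicit terms of orders $Q^{n+1}$, $Q^n$ and $Q^{n-1/2}$. We also obtain an expansion for $n=2$, and we find the exact asymptotics of the discrepancy of the real algebraic numbers of each degree $n\ge3$.
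\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\F_Q$ be the set of reduced fractions in $[0,1]$ with denominator at most $Q$. The deviation of this set from uniformity is known precisely: Niederreiter \cite{Nie} proved that its discrepancy has order $1/Q$, and Dress \cite{Dre} proved that it equals $1/Q$.

Brown and Mahler \cite{BM} extended the Farey sequences to higher degrees. Write $H(P)$ for the largest absolute value of a coefficient of a polynomial $P$. The height of an algebraic number is the height of its minimal polynomial over $\Z$. For $n\ge2$, let $\Phi_n(Q,I)$ be the number of algebraic numbers of degree $n$ and height at most $Q$ in an interval $I$. Koleda \cite{Kol} proved that for $n\ge3$
\begin{equation}\label{eq-Kol}
\Phi_n(Q,I)=\frac{Q^{n+1}}{2\zeta(n+1)}\int_I\phi_n(x)\,dx+O(Q^n),
\end{equation}
with the continuous positive density $\phi_n$ recalled below. For $n=2$ his remainder has an extra factor $\ln Q$, and the corresponding term of $\Phi_2(Q,\R)$ was found in \cite{Kol2}, with error $O(Q^2)$. Adiceam and Shirandami \cite{AS} made the constant in \eqref{eq-Kol} explicit.

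The error in \eqref{eq-Kol} attains the order $Q^n$, because every rational number has a neighbourhood of length about $1/Q$ containing none of the numbers counted. A better formula must therefore have more terms. In this paper we find all the terms down to the exponent $n-1$.

We need some notation. Throughout, $Q$ is a positive integer and
\[
T=Q+\tfrac12,\qquad L=\ln(Q+2).
\]
Implied constants depend only on $n$ unless a subscript says otherwise. A rational number $r$ is written as $p/q$ in lowest terms, with $q\ge1$. The function $\Phi_n$ and the measure $\phi_n(x)\,dx$ are invariant under $x\mapsto-x$ and $x\mapsto1/x$ (see \cite{Kol}). So it is enough to consider $I\subseteq[0,1]$; for example, $\Phi_n(Q,\R)=4\Phi_n(Q,[0,1])$.

The letter $f$ always denotes a polynomial $a_1x+\dots+a_nx^n$ without constant term, regarded as a point of $\R^n$, and $\ba=(a_2,\dots,a_n)$. For a given $x$ we use the linear forms
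\[
y=\sum_{j=2}^n ja_jx^{j-1},\qquad z=\sum_{j=2}^n(j-1)a_jx^j,
\]
so that $f'(x)=a_1+y$ and $f(x)=xf'(x)-z$. Put
\[
\Delta(x)=\{f: H(f)\le1,\ |f(x)|\le1\},\qquad
\Omega(x)=\{\ba\in[-1,1]^{n-1}: |y|\le1,\ |z|\le1\}.
\]
Thus $\Omega(x)$ parametrizes the $f\in\Delta(x)$ with $f'(x)=0$. Define
\[
\phi_n(x)=\int_{\Delta(x)}|f'(x)|\,df,\qquad v_n(x)=\mes\Delta(x),\qquad
w_n(x)=\int_{\Omega(x)}\left|\tfrac12f''(x)\right|^{1/2}d\ba .
\]
The factor $Q^{n+1}/(2\zeta(n+1))$ in \eqref{eq-Kol} will be replaced by
\[
M_n(Q)=\frac12\sum_{d\le Q}\mu(d)\left(\lfloor Q/d\rfloor+\tfrac12\right)^{n+1},
\]
where $\mu$ is the M\"obius function. For $n\ge3$ the binomial theorem gives
\[
M_n(Q)=\frac{Q^{n+1}}{2\zeta(n+1)}-\frac{n+1}{2}\,Q^n\sum_{d=1}^\infty\frac{\mu(d)}{d^n}\left(\{Q/d\}-\tfrac12\right)+O(Q^{n-1}).
\]
For $n\ge3$, the roots of degree $n-1$ will be accounted for by the measure
\[
\kappa_n(I)=\sum_{\ell}\ \int_{H(\ell G)\le1}\#\{x\in I:G(x)=0\}\,dG .
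\]
Here $\ell$ runs over the primitive integer polynomials of degree at most $1$, up to sign, and $G$ runs over the real polynomials of degree at most $n-1$. We have $H(G)\ll1/H(\ell)$, and a root in $I$ confines the constant term of $G$ to an interval of length $O(|I|/H(\ell))$. Hence the term indexed by $\ell$ is $O(|I|H(\ell)^{-n})$, and $\kappa_n(I)\ll|I|$.

\begin{definition}
An interval $I\subseteq[0,1]$ of positive length is \emph{admissible} if there is $\tau<2n$ such that each endpoint $\xi$ satisfies $|\xi-p/q|\gg_\xi q^{-\tau}$ for all $p/q\ne\xi$.
\end{definition}

The condition on $\xi$ holds for rational numbers, for algebraic numbers by Roth's theorem, and for almost all real numbers. The symbol $\sum'_r$ denotes a sum over the rationals in the closure of $I$, in which the endpoints of $I$ have weight $1/2$.

\begin{theorem}\label{thm-fixed}
Let $n\ge3$ and let $I$ be admissible. Then
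\[
\Phi_n(Q,I)=M_n(Q)\int_I\phi_n(x)\,dx-A_n(I)\,Q^n+B_n(I)\,Q^{n-1/2}+O_I(Q^{n-1}L^3),
\]
with the positive constants
\[
A_n(I)=\frac1{2\zeta(n)}\Bigl(\kappa_n(I)+\psum_r\frac{v_n(r)}{q^n}\Bigr),\qquad
B_n(I)=\frac{\zeta(3/2)}{\pi\,\zeta(n-1/2)}\psum_r\frac{w_n(r)}{q^{3n/2}} .
\]
\end{theorem}

To cover all intervals, including those that move with $Q$, we have to describe what happens near each rational point. An integer polynomial of degree at most $n$ takes its value at $p/q$ in $q^{-n}\Z$. The following function measures the effect of this constraint on the density of roots.

\begin{definition}
For distinct $x,r\in[0,1]$ and $\Lambda\ge1$, the \emph{local correction} is
\[
E(x;r,\Lambda)=\frac1{\Lambda|x-r|}\int\sum_{a_1}|f'(x)|\,d\ba-\phi_n(x),
\]
where the sum is over the real $a_1$ for which $f\in\Delta(x)$ and $\Lambda(f(x)-f(r))\in\Z$. We put
\[
\E(Q,I)=T^{n+1}\sum_{r\in\F_Q}\int_IE(x;r,q^nT)\,dx .
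\]
\end{definition}

In other words, $E$ is the error made when the integral over $a_1$ in the definition of $\phi_n$ is replaced by a Riemann sum of mesh $1/(\Lambda|x-r|)$.

\begin{theorem}\label{thm-unif}
Let $n\ge3$. Uniformly in the intervals $I\subseteq[0,1]$,
\[
\Phi_n(Q,I)=M_n(Q)\int_I\phi_n(x)\,dx-\frac{\kappa_n(I)}{2\zeta(n)}\,Q^n
+\frac12\sum_{d\le Q}\mu(d)\,\E(\lfloor Q/d\rfloor,I)+O(Q^{n-1}L^3).
\]
For every large $Q$ there is an interval for which the absolute value of the remainder is $\asymp Q^{n-1}$.
\end{theorem}

The remainder here is smaller than the leading term for lengths down to about $Q^{-2}L^3$, whereas \eqref{eq-Kol} stops at $Q^{-1}$. The exponent $n-1$ in Theorem \ref{thm-unif} is optimal, but we do not determine the correct power of the logarithm. Section \ref{sec-rem} contains an asymptotic analogue of Dress's theorem and the case $n=2$.

Two earlier results are close in form to ours. Koleda \cite{KolInt} found a term of relative size $Q^{-1/2}$ in the total number of real algebraic \emph{integers} of degree $n$. That term comes from roots of size about $Q^{1/2}$ and is absent for bounded intervals, while our term of half-integer order comes from nearly double roots at all rational points. Lupercio and Shkolnikov \cite{LS} express a lattice point error along arcs of the parabolas $\sqrt i+\sqrt j=\sqrt m$, $m\le N$, as a sum of local terms indexed by reduced fractions, with a uniform remainder $O(N\ln^22N)$. These parabolas are sections of the discriminant cone of quadratic polynomials, so their formula is a relative of the case $n=2$ of Proposition \ref{prop} below. For sharp lattice point estimates in other parabolic regions see Popov \cite{Pop} and Chamizo and Pastor \cite{CP}.

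\section{Auxiliary lemmas}

In this section $n\ge2$. We write $e(u)=e^{2\pi iu}$, and $\|u\|$ for the distance from $u$ to $\Z$. We put $\psi(u)=\{u\}-\frac12$ for $u\notin\Z$ and $\psi(u)=0$ for $u\in\Z$. Note that $\psi(\pm T)=0$.

A set or function is called \emph{tame} if it is semialgebraic of complexity bounded in terms of $n$. On any line a tame function has $O(1)$ intervals of monotonicity, so its total variation is at most a constant times its supremum norm. We use three standard facts (cf.\ \cite[Section 2]{Kol}).
\begin{itemize}
\item A tame subset of a cube of side $X\ge1$ in $\R^n$ contains its volume plus $O(X^{n-1})$ integer points (Davenport's lemma \cite{Dav}).
\item $H(G_1G_2)\asymp H(G_1)H(G_2)$ for polynomials of degree at most $n$.
\item For $2\le m\le n$, there are $O(X^m\ln2X)$ reducible integer polynomials of degree $m$ and height at most $X$.
\end{itemize}

\begin{lemma}\label{lm-bv}
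Let $g$ be a function on $\R$ with bounded support and total variation at most $V$. For $h>0$ and real $c,\theta$ we have
\begin{enumerate}
\item[(i)] $h\sum_{j\in\Z}g(c+jh)-\int g(u)\,du\ll Vh$;
\item[(ii)] $\int g(u)\psi(\theta u+c)\,du\ll V/|\theta|$ and $\int g(u)e(\theta u)\,du\ll V/|\theta|$;
\item[(iii)] $\sum_{j\in\Z}g(j)e(\theta j)\ll V/\|\theta\|$;
\item[(iv)] $\sum_{j\in\Z}g(j)e(\theta j)-\int g(u)e(\theta u)\,du\ll V$ if $|\theta|\le1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By partial summation and integration it suffices to treat the indicator of an interval. Then (i)--(iii) are immediate. For (iv), sum the geometric series and note that $1/\sin\pi\theta-1/(\pi\theta)$ is bounded.
\end{proof}

We shall apply this lemma to functions of several variables, one coordinate at a time.

\begin{lemma}\label{lm-quad}
For $X\ge1$ and $x\in[0,1]$, let $\beta_X(x)$ be the largest number of integer polynomials $G$ of degree at most $2$ whose vectors $(XG(x),G'(x),G''/X)$ lie in one unit cube. Then $\int_0^1\beta_X(x)\,dx\ll\ln2X$.
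\end{lemma}

\begin{proof}
The map $\ell\mapsto(X^{1/2}\ell(x),X^{-1/2}\ell')$ takes the integer polynomials of degree at most $1$ to a unimodular lattice. Let $\ell_1,\ell_2$ give a reduced basis, with lengths $\lambda\ll1$ and $\asymp1/\lambda$. The products $\ell_1^2,\ell_1\ell_2,\ell_2^2$ form a basis of the integer polynomials of degree at most $2$. Their vectors have lengths $O(\lambda^2)$, $O(1)$, $O(\lambda^{-2})$ and determinant $\pm2$. By Cramer's rule, a vector of bounded length has coordinates $O(\lambda^{-2})$, $O(1)$, $O(\lambda^2)$ in this basis. Taking differences, we get $\beta_X(x)\ll\lambda^{-2}$.

We always have $\lambda\ge X^{-1/2}$. If $\lambda<\varepsilon\le1$, then $\|kx\|<\varepsilon X^{-1/2}$ for some $1\le k<\varepsilon X^{1/2}$, and such $x$ form a set of measure at most $2\varepsilon^2$. Summation over dyadic $\varepsilon$ completes the proof.
\end{proof}

\begin{lemma}\label{lm-small}
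{\rm(a)} Let $V\ge1$. There are $O(V^2Q^{n-1}L)$ integer polynomials $P$ with $\deg P\le n$ and $H(P)\le Q$ that have a root $\alpha\in[0,1]$ with $|P'(\alpha)|\le V$.

{\rm(b)} For $K\ge1$,
\[
\sum_{k\le K}\frac1{k^2}\sum_{m=0}^k\min\left(k,\|m^2/k\|^{-1}\right)\ll\ln^32K .
\]
\end{lemma}

\begin{proof}
(a) For $x\in[0,1]$ within $1/Q$ of $\alpha$ we have $P(x)\ll V/Q$ and $P'(x)\ll V$. When $x$ and $a_3,\dots,a_n$ are fixed, these inequalities leave $O(V^2\beta_Q(x))$ choices of $P$. Integrate over $x$ and apply Lemma \ref{lm-quad}.

(b) Let $X,Y\ge1$, and consider the pairs with $X\le k<2X$ and $|m^2-kl|<2Y$ for some $l\in\Z$. For $|x-m/k|\le1/X$, the polynomial $G=kx^2-2mx+l$ satisfies $G(x)\ll Y/X$, $G'(x)\ll1$ and $G''\ll X$. As in (a), there are $O(XY\ln2X)$ such pairs. Those with $\max(1,k\|m^2/k\|)\ge Y$ contribute $O(1/(XY))$ each. Now sum over dyadic $X,Y\le2K$.
\end{proof}

The count in (b) concerns quadratics of small discriminant; see \cite{GKK} for asymptotic results of this kind.

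Let $k\ge1$ and $0\le m\le k$ be integers, and let $r=m/k=p/q$. We call the pair $(k,m)$ \emph{resonant} if $q\le Q$ and $q^n\mid k$. In that case $kr,\dots,kr^n$ are integers. On the other hand,
\begin{equation}\label{eq-nonres}
q^n\nmid k\quad\Longrightarrow\quad\|kr^j\|\ge1/q\ \text{ for some }2\le j\le n,
\end{equation}
as one sees by taking the least $j$ with $q^j\nmid k$.

\begin{lemma}\label{lm-nonres}
Let $x\in[0,1]$, let $m_k$ be an integer nearest to $kx$, and put
\[
\varepsilon_k=\max(1/Q,\|kx\|,\dots,\|kx^n\|).
\]
The sum of $1/(k\varepsilon_k)$ over those $k\le K$ for which $(k,m_k)$ is not resonant is $O(L\ln2K)$.
\end{lemma}

\begin{proof}
For a non-resonant pair we have $\varepsilon_k\gg1/q$. This is clear if $q>Q$, and otherwise it follows from \eqref{eq-nonres} and $|kx^j-kr^j|\le n\|kx\|$.

Consider the non-resonant pairs with $X\le k<2X$ and $\varepsilon_k\le\varepsilon$. They lie in the parallelogram $|u|\le2X$, $|u'-ux|\le\varepsilon$. If they are all proportional, they share the same $q\gg1/\varepsilon$, and their number is at most $2X/q\ll X\varepsilon$. Otherwise the parallelogram contains two independent integer points, so the number of its integer points is at most a constant times its area, which is again $O(X\varepsilon)$. Each pair of dyadic ranges of $k$ and $\varepsilon_k$ therefore contributes $O(1)$.
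\end{proof}

\begin{lemma}\label{lm-model}
Let $r\in[0,1]$ and $\lambda>0$, and let $g(x,f)\ge0$ be Borel measurable. Then
\begin{equation}\label{eq-area}
\int\frac1\lambda\sum_{x\in[0,1]\setminus\{r\}}g(x,f)\,df
=\int_0^1\frac1{\lambda|x-r|}\int\sum_{a_1}g(x,f)|f'(x)|\,d\ba\,dx,
\end{equation}
where both sums are restricted by $\lambda(f(x)-f(r))\in\Z$. Moreover,
\begin{equation}\label{eq-Ebound}
E(x;r,\Lambda)\ll\min\left(1,\frac1{\Lambda|x-r|}\right).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\ba$ and $j\in\Z$. The equation $\lambda(f(x)-f(r))=j$ defines $a_1$ as a rational function of $x$, with $|da_1/dx|=|f'(x)|/|x-r|$. This change of variable gives \eqref{eq-area}. The second bound in \eqref{eq-Ebound} is Lemma \ref{lm-bv}(i). If $\Lambda|x-r|$ is sufficiently small, only $j=0$ occurs. Then $f'(x)\ll|x-r|$ by Rolle's theorem, which gives the first bound.
\end{proof}

The next lemma is the source of the term of order $Q^{n-1/2}$.

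\begin{lemma}\label{lm-eval}
Let $r=p/q\in[0,1]$, $\Lambda=q^nT$ and $b\in[0,1]\setminus\{r\}$. Let $J$ be the open interval between $r$ and $b$, and put $\Sigma=\frac12v_n(r)+\Lambda\int_JE(x;r,\Lambda)\,dx$. Then
\begin{align}
\Sigma&=-\int_{\Delta(b)}\sgn\bigl((b-r)f'(b)\bigr)\,\psi\bigl(\Lambda(f(b)-f(r))\bigr)\,df+O(\Lambda^{-1/2}),\label{eq-ev1}\\
\Sigma&=\frac{\zeta(3/2)}{\pi}\,\frac{w_n(r)}{\Lambda^{1/2}}
+O\left(\frac1\Lambda\Bigl(q+\ln2\Lambda+\frac1{|b-r|}\Bigr)\right).\label{eq-ev2}
\end{align}
\end{lemma}

\begin{proof}
Put $u(x)=\Lambda(f(x)-f(r))$ and $J_f=\{x\in J:|f(x)|\le1\}$. By \eqref{eq-area},
\[
\Lambda\int_JE\,dx=\int_{H(f)\le1}\Bigl(\#\{x\in J_f:u(x)\in\Z\}-\int_{J_f}|u'|\,dx\Bigr)df .
\]
An interval on which $u$ is monotone contributes to the bracket $-\sgn u'$ times the increment of $\psi(u)$. For almost all $f$, the ends of the maximal such intervals in $J_f$ are of four kinds.

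The point $r$ contributes $-1/2$ when $f\in\Delta(r)$, which gives $-v_n(r)/2$ in total.

The point $b$ gives the main term in \eqref{eq-ev1}. By Lemma \ref{lm-bv}(ii) in the variable $a_1$, this term is $O(1/(\Lambda|b-r|))$.

Each point with $f(x)=\pm1$ contributes $\mp\psi(\Lambda(\pm1-f(r)))$. This vanishes if $r=0$, since then $\Lambda=T$. Otherwise $r\ge1/q$. The number of such points is a tame function of $a_1$, so Lemma \ref{lm-bv}(ii) bounds their total contribution by $O(q/\Lambda)$.

A critical point $x$ contributes $2\sgn f''(x)\,\psi(u(x))$. After the substitution $a_1=-y$, $|da_1|=|f''(x)|\,dx$, the total is
\[
C=2\int_J\int_{\Omega(x)}f''(x)\psi(u(x))\,d\ba\,dx .
\]
Write $\delta=x-r$. Since $f'(x)=0$, Taylor's formula gives $u(x)=-\Lambda h\delta^2$ and $f''(x)=2h+\delta g$, where $h-a_2$ and $g$ are polynomials in $x,r,a_3,\dots,a_n$, linear in the $a_j$. We use $h$ as a variable in place of $a_2$; the Jacobian is $1$. For fixed $(h,a_3,\dots,a_n)$, which ranges over a bounded set, let $\iota(x)$ be the indicator of the condition $\ba\in\Omega(x)$. It is tame, and
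\[
C=-2\int\Bigl(\int_J(2h+\delta g)\,\iota(x)\,\psi(\Lambda h\delta^2)\,dx\Bigr)dh\,da_3\cdots da_n .
\]
Lemma \ref{lm-bv}(ii) in the variable $\delta^2$ bounds the part of the inner integral containing $\delta g$ by $O(\min(1,1/(\Lambda|h|)))$. This part contributes $O(\Lambda^{-1}\ln2\Lambda)$ to $C$.

For the other part, let $\delta_0\le|b-r|$ be maximal such that $\iota(x)=\iota(r)$ for all $x\in J$ with $|x-r|<\delta_0$. We have
\[
\int_0^\infty\psi(t^2)\,dt=\zeta(-1/2)=-\frac{\zeta(3/2)}{4\pi},\qquad
\int_s^\infty\psi(t^2)\,dt\ll\min(1,1/s)\quad(s>0).
\]
The first formula is \cite[(2.1.6)]{Tit} together with the functional equation, and the second follows from Lemma \ref{lm-bv}(ii). Hence
\[
\int_J2h\,\iota(x)\psi(\Lambda h\delta^2)\,dx
=-\frac{\zeta(3/2)}{2\pi}\,\frac{\iota(r)|h|^{1/2}}{\Lambda^{1/2}}
+O\left(\min\Bigl(\Lambda^{-1/2},\frac1{\Lambda\delta_0}\Bigr)\right).
\]
In particular $C\ll\Lambda^{-1/2}$, and \eqref{eq-ev1} follows because $q\le\Lambda^{1/2}$.

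At $x=r$ we have $h=f''(r)/2$, so the integral of $\iota(r)|h|^{1/2}$ is $w_n(r)$. If $\delta_0\le\varepsilon<|b-r|$, then one of $|a_2|,|y|,|z|$ equals $1+O(\varepsilon)$ at $x=r$. A linear form that comes close to $1$ on a fixed bounded set has a coefficient $\gg1$ in absolute value. So this happens for a set of $(h,a_3,\dots,a_n)$ of measure $O(\varepsilon)$. The last error term therefore integrates to $O(\Lambda^{-1}(\ln2\Lambda+|b-r|^{-1}))$, which proves \eqref{eq-ev2}.
\end{proof}

\section{The proof of the main theorems}

In this section $P$ ranges over the nonzero integer polynomials with $\deg P\le n$ and $H(P)\le Q$. Let $N(Q,I)$ be the number of pairs $(P,\alpha)$ in which $\alpha\in I$ is an irrational root of $P$. The rational roots in $[0,1]$ belong to $\F_Q$. For $r\in\F_Q$, let $Z_r$ be the number of $P$ with $P(r)=0$.

Such a $P$ equals $(qx-p)G$ with an integer polynomial $G$. The map that sends $G$ to the nonconstant part of $(x-r)G$ has determinant $1$, and it takes the body $H((x-r)G)\le1$ onto $\Delta(r)$. By Davenport's lemma,
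\begin{equation}\label{eq-Zr}
Z_r^*:=Z_r-T^nq^{-n}v_n(r)\ll(Q/q)^{n-1}.
\end{equation}

\begin{proposition}\label{prop}
For $n\ge2$, uniformly in the intervals $I\subseteq[0,1]$,
\[
N(Q,I)=T^{n+1}\int_I\phi_n\,dx+\E(Q,I)-\sum_{r\in\F_Q\cap I}Z_r^*+O(Q^{n-1}L^3).
\]
\end{proposition}

\begin{proof}
We may assume that $Q$ is large.

\smallskip\noindent\emph{Step 1. Smoothing the interval.}
Define on $[0,1]$
\begin{align*}
\chi^-(x)&=\min\bigl(1,Q^4\dist(x,\R\setminus I)\bigr),\\
\chi^+(x)&=\min\bigl(\max(0,1-Q^4\dist(x,I)),\,Q^4x,\,Q^4(1-x)\bigr).
\end{align*}
Irrational roots are at distance $\gg1/Q$ from $0$ and $1$, so $\chi^-\le1_I\le\chi^+$ at all of them. The functions $\chi^\pm$ differ from $1_I$ on $O(1)$ intervals of length $O(Q^{-4})$, which contain $O(1)$ points of $\F_Q$. By \eqref{eq-Ebound} and \eqref{eq-Zr}, replacing $1_I$ by $\chi^\pm$ changes the right side of the proposition by $O(Q^{n-1})$. After adding the rational roots, it is therefore enough to prove, for $\chi=\chi^\pm$, that
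\begin{equation}\label{eq-goal}
R:=\sum_P\sum_{P(\alpha)=0}\chi(\alpha)
=T^{n+1}\int\chi\phi_n\,dx+\sum_{r\in\F_Q}R_r+O(Q^{n-1}L^3),
\end{equation}
where
\[
R_r=T^{n+1}\int\chi(x)E(x;r,q^nT)\,dx+\chi(r)T^nq^{-n}v_n(r).
\]
Here and below $x,\alpha\in[0,1]$, and roots are counted without multiplicity. The function $\chi$ is unimodal, vanishes at $0$ and $1$, and satisfies $|\chi'|\le Q^4$ and $\int|\chi'|\le2$.

\smallskip\noindent\emph{Step 2. Smoothing at the critical points.}
Fix an even Schwartz function $\eta\ge0$ of integral $1$ whose Fourier transform $\widehat\eta(t)=\int\eta(s)e(-ts)\,ds$ is supported in $(-1/n,1/n)$. Put $\sigma(s)=2\int_0^s\eta$. This function is odd and increasing, and $1-|\sigma|$ decays rapidly. For $f\ne0$ define
\[
S(f;\lambda,c)=\frac1\lambda\sum_{\substack{x:\ |f(x)|\le T\\ \lambda(f(x)-c)\in\Z}}\chi(x)|\sigma(f'(x))|
-\int_{|f(x)|\le T}\chi\,|f'|\,|\sigma(f')|\,dx .
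\]
We claim that
\begin{align}
R&=T^{n+1}\int\chi\phi_n\,dx+\sum_{f\in\Z^n,\ 0<H(f)\le Q}S(f;1,0)+O(Q^{n-1}L),\label{eq-RS}\\
R_r&=\int_{H(f)\le T}S(f;q^n,f(r))\,df+O(q^{-n}Q^{n-1}L).\label{eq-RrS}
\end{align}

To prove \eqref{eq-RS}, write $P=a_0+f$. Then $R$ is the sum of $\chi(x)$ over the pairs $(f,x)$ with $f\ne0$ and $f(x)\in\Z\cap[-T,T]$. Inserting the factor $|\sigma(f'(x))|$ changes this sum by $O(Q^{n-1}L)$, by Lemma \ref{lm-small}(a) with dyadic $V$. Removing the same factor from the integrals costs $O(Q^{n-1})$, because $\sum_{a_1}|f'|(1-|\sigma(f')|)\ll1$. Since $\chi$ is an average of indicators of intervals, it remains to show that for every closed interval $J\subseteq[0,1]$ the function
\[
F(f)=\int_{x\in J,\ |f(x)|\le T}|f'(x)|\,dx
\]
satisfies
\begin{equation}\label{eq-mid}
\sum_{f\in\Z^n,\ H(f)\le Q}F(f)=\int_{H(f)\le T}F(f)\,df+O(Q^{n-1}).
\end{equation}
Let $\tilde f=\max(-T,\min(T,f))$. Then $F(f)$ is the maximum of $\sum_i|\tilde f(x_i)-\tilde f(x_{i-1})|$ over $x_0\le\dots\le x_n$ in $J$. So $F$ is tame and has Lipschitz constant $O(1)$, and its derivative along any coordinate line has variation $O(1)$. By Euler's summation formula and Lemma \ref{lm-bv}(ii),
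\[
\sum_{|a_j|\le Q}F-\int_{-T}^TF\,da_j=\int_{-T}^T\psi(a_j)\frac{\partial F}{\partial a_j}\,da_j\ll1 .
\]
Applying this to each coordinate in turn gives \eqref{eq-mid}.

We turn to \eqref{eq-RrS}. If $|\sigma|$ is replaced by $1$, the integral equals $R_r$, by \eqref{eq-area} and scaling. The replacement changes the contribution of $x=r$ by $O(q^{-n}Q^{n-1})$. By \eqref{eq-area}, the remaining change is the integral over $x$ and $\ba$ of the error in a Riemann sum in $a_1$. The mesh is $1/(q^n|x-r|)$, and the function summed is $|f'|(1-|\sigma(f')|)$ restricted to an interval, so its variation and its integral are $O(1)$. Thus the error is $O(1/(q^n|x-r|))$. If $q^nQ|x-r|$ is sufficiently small, only the term with $f(x)=f(r)$ occurs; it has $f'(x)\ll Q|x-r|$, and the error is $O(Q)$. Since
\[
\int_0^1\min\Bigl(Q,\frac1{q^n|x-r|}\Bigr)dx\ll q^{-n}L,
\]
we obtain \eqref{eq-RrS}. Note also that $\sum_{r\in\F_Q}q^{-n}\ll L$.

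\smallskip\noindent\emph{Step 3. Fourier expansion.}
Put
\[
W=(\chi\,\sigma(f'))'=\chi'\sigma(f')+2\chi\,\eta(f')f''.
\]
Integrate $\chi\,\sigma(f')$ by parts against $d\psi(\lambda(f-c))$ on each interval where $f$ is monotone and $|f|\le T$. The critical points and the points $0,1$ give no boundary terms. If $\lambda(\pm T-c)\notin\Z$, we get
\[
\lambda S(f;\lambda,c)=\int_{|f(x)|\le T}W\psi(\lambda(f-c))\,dx
-\sum_\pm\pm\psi(\lambda(\pm T-c))\sum_{f(x)=\pm T}\chi(x)|\sigma(f'(x))| .
\]
The last term vanishes when $\lambda=1$ and $c=0$, that is, in \eqref{eq-RS} and in the case $r=0$ of \eqref{eq-RrS}. Let $r\ne0$. The solutions $x$ of $f(x)=\pm T$, and the values $f'(x)$, form $O(1)$ tame functions of $a_1$. Hence the inner sum has variation $O(1)$ in $a_1$. As $q^nr\ge1$, Lemma \ref{lm-bv}(ii) shows that the last term contributes $O(q^{-n}Q^{n-1})$ to \eqref{eq-RrS}.

Let $K=Q^A$, where $A$ is large in terms of $n$. For $\lambda=q^n\le Q^n$ we have
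\[
\frac{\psi(\lambda u)}\lambda=-\sum_{k\le K,\ \lambda\mid k}\frac{\sin2\pi ku}{\pi k}
+O\left(\min\Bigl(1,\frac1{K\|\lambda u\|}\Bigr)\right).
\]
For an integer $f\ne0$, the $x$ with $\|f(x)\|\le K^{-1/2}$ have measure $O(QK^{-1/(2n)})$, since the leading coefficient of $f$ is a nonzero integer. For $|x-r|\ge K^{-1/4}$, the $a_1\in[-T,T]$ with $\|q^n(f(x)-f(r))\|\le K^{-1/2}$ have measure $O(QK^{-1/4})$. Since $W\ll Q^4$, the total truncation error is $Q^{O(1)}K^{-1/(2n)}\ll1$.

For a weight $g=g(x,f)$ put
\[
U_k(x;g)=\sum_{f\in T\Delta(x)\cap\Z^n}g\,e(kf(x))
-\sum_{\substack{r\in\F_Q\\ q^n\mid k}}\int_{T\Delta(x)}g\,e\bigl(kf(x)-kf(r)\bigr)\,df .
\]
The fractions in the second sum are exactly the $m/k$ with $(k,m)$ resonant. We have reduced \eqref{eq-goal} to the two estimates
\begin{align}
\sup_x\sum_{k\le K}\frac1k\,|U_k(x;\sigma(f'))|&\ll Q^{n-1}L^2,\label{eq-U1}\\
\sum_{k\le K}\frac1k\int_0^1|U_k(x;\eta(f')f'')|\,dx&\ll Q^{n-1}L^3.\label{eq-U2}
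\end{align}

\smallskip\noindent\emph{Step 4. Proof of \eqref{eq-U1}.}
The weight $\sigma(f'(x))$, restricted to the convex set $T\Delta(x)$, has variation $O(1)$ in each coefficient. Let $m_k$ and $\varepsilon_k$ be as in Lemma \ref{lm-nonres}. By Lemma \ref{lm-bv}(ii) in $a_1$, the integral attached to $r$ is $O(Q^{n-1}/|kx-kr|)$. The numbers $kr$ are distinct integers in $[0,k]$, so the integrals with $kr\ne m_k$ add up to $O(Q^{n-1}L)$.

Suppose that $(k,m_k)$ is resonant, and let $r=m_k/k$. Then $kf(r)\in\Z$ for integer $f$. If $\|kx\|\le1/(2n)$, then $|kx^j-kr^j|\le1/2$ for all $j\le n$. Lemma \ref{lm-bv}(iv), applied to each coordinate in turn, shows that the sum over $f$ and the integral attached to $r$ differ by $O(Q^{n-1})$. If $\|kx\|>1/(2n)$, each of the two is $O(Q^{n-1})$.

If $(k,m_k)$ is not resonant, no integral has $kr=m_k$, and the sum over $f$ is $O(Q^{n-1}/\varepsilon_k)$ by Lemma \ref{lm-bv}(iii) or the trivial bound. Now \eqref{eq-U1} follows from Lemma \ref{lm-nonres}.

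\smallskip\noindent\emph{Step 5. Proof of \eqref{eq-U2}.}
In terms of $s=f'(x)=a_1+y$, the set $T\Delta(x)$ is given by $\ba\in[-T,T]^{n-1}$, $|s-y|\le T$ and $|xs-z|\le T$. We first replace it by $\R\times T\Omega(x)$. On the symmetric difference of these sets, $|y|$ or $|z|$ is within $|s|$ of $T$. For $V\ge1$, the $\ba\in[-T,T]^{n-1}$ with $|y|$ or $|z|$ within $V$ of $T$ have measure $O(VQ^{n-2})$ and include $O(VQ^{n-2})$ integer points. Indeed, if $V<T/2$ and such an $\ba$ exists, the linear form in question has a coefficient $\gg1$. Since $f''\ll Q$ and $\eta$ decays rapidly, the replacement changes the sum and each integral in $U_k$ by $O(Q^{n-1})$. Its total cost in \eqref{eq-U2} is $O(Q^{n-1}L^2)$.

Now Poisson summation in $a_1$ gives
\[
\sum_{a_1\in\Z}\eta(f'(x))e(kf(x))=\sum_{m\in\Z}\widehat\eta(m-kx)\,e(my-kz).
\]
Only the terms with $|m-kx|<1/n$ survive, and they have $0\le m\le k$. For such a term put $r=m/k$ and write $my-kz=\sum_{j\ge2}\theta_ja_j$. Then $\theta_j=k(x^j+jx^{j-1}(r-x))$, and so
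\begin{equation}\label{eq-theta}
|\theta_j-kr^j|\le\binom j2k(r-x)^2\le\frac1{2k}.
\end{equation}
The contribution of $m$ to the sum over $f$ is $\widehat\eta(m-kx)$ times
\begin{equation}\label{eq-inner}
\sum_{\ba\in T\Omega(x)\cap\Z^{n-1}}f''(x)\,e\Bigl(\sum_{j\ge2}\theta_ja_j\Bigr).
\end{equation}
Here there are $n-1$ variables, and the weight has variation $O(Q)$ in each of them.

If $(k,m)$ is resonant, then integration in $a_1$ shows that the integral attached to $r$ equals $\widehat\eta(m-kx)$ times
\[
\int_{T\Omega(x)}f''(x)\,e\Bigl(\sum_{j\ge2}(\theta_j-kr^j)a_j\Bigr)d\ba .
\]
By \eqref{eq-theta} and Lemma \ref{lm-bv}(iv), this differs from \eqref{eq-inner} by $O(Q^{n-1})$.

If $(k,m)$ is not resonant, then \eqref{eq-inner} is $O(kQ^{n-1})$. This is trivial for $k>Q$. For $k\le Q$, \eqref{eq-nonres} and \eqref{eq-theta} give $\|\theta_j\|\ge1/(2k)$ for some $j$, and Lemma \ref{lm-bv}(iii) applies. Moreover, \eqref{eq-theta} gives $\|\theta_2\|\ge\frac12\|m^2/k\|$, so \eqref{eq-inner} is also $O(Q^{n-1}\|m^2/k\|^{-1})$.

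For a given pair $(k,m)$, the variable $x$ lies in an interval of length at most $1/k$. Hence the left side of \eqref{eq-U2} is
\[
\ll Q^{n-1}L^2+Q^{n-1}\sum_{k\le K}\frac1{k^2}\sum_{m=0}^k\min\left(k,\|m^2/k\|^{-1}\right),
\]
and Lemma \ref{lm-small}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unif}]
Let $n\ge3$. By \eqref{eq-Zr}, the sum of the $Z_r^*$ is $O(Q^{n-1}L)$. Write $N=N_2+\dots+N_n$, where $N_\nu$ counts the pairs with $\deg\alpha=\nu$. For $2\le\nu\le n-2$, we factor out the minimal polynomial of $\alpha$ and obtain
\[
N_\nu\ll\sum_{H_1H_2\ll Q}H_1^\nu H_2^{n-\nu}\ll Q^{n-1}L .
\]

If $\deg\alpha=n-1$, then $P=\ell G$ in a unique way, where $\ell$ is as in the definition of $\kappa_n$, $H(\ell)\le Q$, and $G$ is an integer polynomial of degree $n-1$ with $G(\alpha)=0$. Fix $\ell$ and put $h=H(\ell)$. Apply Davenport's lemma to the sets of $G$ with $H(\ell G)\le T$ that have a given number of roots in $I$, and discard the $G$ that are reducible or of degree less than $n-1$. The number of pairs $(G,\alpha)$ is then $T^n$ times the corresponding term of $\kappa_n(I)$, plus $O((Q/h)^{n-1}L)$. There are $O(h)$ polynomials $\ell$ of height $h$, and the terms of $T^n\kappa_n(I)$ with $h>Q$ add up to $O(Q^2)$. Hence $N_{n-1}=T^n\kappa_n(I)+O(Q^{n-1}L^2)$, and Proposition \ref{prop} yields
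\[
N_n(Q,I)=T^{n+1}\int_I\phi_n\,dx-T^n\kappa_n(I)+\E(Q,I)+O(Q^{n-1}L^3).
\]

If $\deg\alpha=n$, then $P$ is a nonzero integer multiple of the minimal polynomial of $\alpha$. M\"obius inversion gives
\begin{equation}\label{eq-mob}
\Phi_n(Q,I)=\frac12\sum_{d\le Q}\mu(d)N_n(\lfloor Q/d\rfloor,I).
\end{equation}
The formula of the theorem follows, since $\sum d^{1-n}$ converges and
\begin{equation}\label{eq-mob2}
\sum_{d\le Q}\mu(d)\left(\lfloor Q/d\rfloor+\tfrac12\right)^s=\frac{Q^s}{\zeta(s)}+O(Q^{n-1})
\qquad(s=n,\ n-\tfrac12).
\end{equation}

For the last assertion take $\xi=1/\sqrt2$ and $I=[\xi,\xi+cQ^{-2}]$, with a small constant $c>0$. If $P$ is irreducible of degree $n$, then $2^nP(\xi)P(-\xi)$ is a nonzero integer, so $|P(\xi)|\gg1/Q$. As $P'\ll Q$ on $[0,1]$, we get $\Phi_n(Q,I)=0$. For $x\in I$ and $r\in\F_Q$ we have $|x-r|\ge\frac12|\xi-r|\gg q^{-2}$. The sum of $1/|x-r|$ over the $r$ with a given denominator $q$ is therefore $O(q^2)$. By \eqref{eq-Ebound} and $\kappa_n(I)\ll|I|$, the second and third terms of the formula are $O(Q^{n-2}L)$. The first term is $\asymp Q^{n-1}$, and hence so is the absolute value of the remainder.
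\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fixed}]
For each $r\in\F_Q$, write the integral over $I$ as a sum or difference of the integrals between $r$ and the endpoints of $I$, and apply \eqref{eq-ev2}. The main terms occur twice if $r$ is interior to $I$, occur once if $r$ is an endpoint, and cancel otherwise. The total error is
\[
\ll Q^{n-1}\sum_{r\in\F_Q}q^{-2n}\Bigl(q+L+\sum_{\xi\in\partial I,\ \xi\ne r}\frac1{|\xi-r|}\Bigr).
\]
The fractions with $X\le q<2X$ are $(2X)^{-2}$-separated. By admissibility, the sum of $1/|\xi-r|$ over them is $O_I(X^\tau+X^2\ln2X)$. Since $\tau<2n$, we obtain for every $n\ge2$
\begin{equation}\label{eq-Efixed}
\E(Q,I)=-T^n\psum_{r:\,q\le Q}\frac{v_n(r)}{q^n}
+\frac{2\zeta(3/2)}\pi\,T^{n-1/2}\psum_r\frac{w_n(r)}{q^{3n/2}}+O_I(Q^{n-1}L).
\end{equation}
Here the terms with $q>Q$ have been added to the second sum at a cost $O(Q^{1/2})$. For $n\ge3$ they can be added to the first sum at a cost $O(Q^2)$. Substitute the result in Theorem \ref{thm-unif} and use \eqref{eq-mob2}.
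\end{proof}

\section{Final remarks}\label{sec-rem}

\paragraph{\bf Remark 1}
Put $\gamma_n=\int_\R\phi_n\,dx$. The discrepancy of the real algebraic numbers of degree $n$ is
\[
D_n(Q)=\sup_{x\in\R}\left|\frac{\Phi_n(Q,(-\infty,x])}{\Phi_n(Q,\R)}-\frac1{\gamma_n}\int_{-\infty}^x\phi_n(t)\,dt\right| .
\]
For $n\ge3$, the results of \cite{Kol} give $D_n(Q)\asymp1/Q$. Theorem \ref{thm-unif} turns this into an asymptotic formula. For $0<x\le1$, rational $r\in[0,1]$ and real $t$, put
\begin{gather*}
\vartheta(x)=\frac4{\gamma_n}\int_0^x\phi_n(u)\,du,\qquad
\Gamma(x)=A_n([0,x])-\vartheta(x)A_n([0,1]),\\
\omega_r(t)=\frac1{2q^n}\sum_{d=1}^\infty\frac{\mu(d)}{d^n}\int_{\Delta(r)}\psi\Bigl(\frac{q^nt\,|f'(r)|}d\Bigr)df .
\end{gather*}
Here $A_n$ is given by the formula in Theorem \ref{thm-fixed}, which makes sense for any interval of positive length.

\begin{theorem}
For $n\ge3$,
\[
\lim_{Q\to\infty}QD_n(Q)=\frac{2\zeta(n+1)}{\gamma_n}\,\sup\bigl|\Gamma(r\pm0)+\omega_r(\pm t)\bigr| .
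\]
The supremum is over $t>0$, rational $r\in[0,1]$ and both signs, except that only $+$ is allowed for $r=0$ and only $-$ for $r=1$.
\end{theorem}

\begin{proof}
Fix $r$ and $d$, and let $\Lambda=q^n(\lfloor Q/d\rfloor+\frac12)$. As $Q\to\infty$, we have uniformly in $b\ne r$
\[
\int_{\Delta(b)}\sgn f'(b)\,\psi\bigl(\Lambda(f(b)-f(r))\bigr)\,df
-\int_{\Delta(r)}\psi\Bigl(\frac{q^nQ(b-r)|f'(r)|}d\Bigr)df\to0 .
\]
Indeed, both integrals are $O_d(1/(Q|b-r|))$ by Lemma \ref{lm-bv}(ii). Along a sequence on which $Q(b-r)$ converges and has constant sign, the integrands have the same limit almost everywhere.

Insert \eqref{eq-ev1} in Theorem \ref{thm-unif}. The term indexed by $(r,d)$ is $O(Q^n(qd)^{-n})$, so we may pass to the limit term by term. Note that $\omega_r\ll q^{-n}$, $\omega_r(0)=0$, and $\omega_r(t)\to0$ as $|t|\to\infty$. In particular, $\sum_r\omega_r(Q(x-r))\to0$ for $x=0$ and for $x=1$. We obtain, uniformly in $0<x\le1$,
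\begin{equation}\label{eq-prof}
\frac{\vartheta(x)\Phi_n(Q,[0,1])-\Phi_n(Q,[0,x])}{Q^n}=\Gamma(x)+\sum_r\omega_r(Q(x-r))+o(1);
\end{equation}
the terms containing $M_n(Q)$ have cancelled. By the symmetries of $\Phi_n$ and by \eqref{eq-Kol}, it suffices to show that the supremum norm of \eqref{eq-prof} tends to the supremum in the theorem.

The choice $x=r\pm t/Q$ gives the lower bound. For the upper bound, take any sequence $x_Q$. Along a subsequence on which $Q(x_Q-r)$ is bounded and nonzero for some $r$, the expression \eqref{eq-prof} equals $\Gamma(r\pm0)+\omega_r(Q(x_Q-r))+o(1)$. If there is no such subsequence, it equals $\Gamma(x_Q)+o(1)$. The function $\Gamma$ is continuous at irrational points, equals the mean of its one-sided limits at rational points of $(0,1)$, and vanishes at $1$. So $\sup|\Gamma|\le\sup_r|\Gamma(r\pm0)|$, and these values are approached in the stated supremum as $t\to\infty$.
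\end{proof}

\medskip

\paragraph{\bf Remark 2}
For $n=2$ the series in $A_n(I)$ diverge, and the count of rational roots becomes a divisor problem. The series $B_2(I)$ still converges, and the term of half-integer order can still be isolated. We do not claim that the exponent $4/3$ below is optimal.

\begin{theorem}
Let $n=2$ and let $I$ be admissible. There is a constant $C(I)$ such that
\begin{multline*}
\Phi_2(Q,I)=M_2(Q)\int_I\phi_2\,dx-\frac{Q^2\ln Q}{2\zeta(2)^2}\int_Iv_2\,dx\\
+C(I)Q^2+B_2(I)Q^{3/2}+O_I(Q^{4/3}L^2).
\end{multline*}
\end{theorem}

\begin{proof}
In this proof all constants may depend on $I$. Let $x_1<x_2$ be the endpoints of $I$, and let $V=\int_Iv_2\,dx$. Note that $v_2(x)=4-x^{-3}\max(0,x^2+x-1)^2$ for $0<x\le1$. Let $\mathcal N(x,\lambda)$ be the number of nonzero integer points $(s,u)$ in the polygon
\[
|s|\le\lambda,\qquad|u+xs|\le\lambda,\qquad|xu|\le\lambda,
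\]
whose area is $\lambda^2v_2(x)$. Multiplying out $(qx-p)(sx-u)$ shows that $Z_r=\mathcal N(r,Q/q)$. Put
\[
Z(X)=\sum_{q\ge1}\ \psum_{x_1q\le p\le x_2q}\mathcal N(p/q,X/q),
\]
where $p$ and $q$ need not be coprime and the endpoints have weight $1/2$. Then $\sum'_rZ_r=\sum_{d\le Q}\mu(d)Z(Q/d)$. Proposition \ref{prop}, \eqref{eq-Zr} and \eqref{eq-Efixed} give
\[
N(Q,I)=T^3\int_I\phi_2\,dx+2\zeta(3/2)B_2(I)T^{3/2}-\psum_rZ_r+O(QL^3).
\]
Since $N=N_2$, formula \eqref{eq-mob} reduces the theorem to the estimate
\begin{equation}\label{eq-Z}
Z(X)=VX^2\ln X+cX^2+O(X^{4/3}\ln^22X)\qquad(X\ge1).
\end{equation}

Put $Y=\lfloor\sqrt X\rfloor+\frac12$. For $q<Y$ we fix $(q,p)$ and count $(s,u)$; for $q>Y$ we fix $(s,u)$ and count $(q,p)$. In either case the fixed vector $(i,j)$ has $h=\max(|i|,|j|)\ll\sqrt X$, and the points counted lie in a convex polygon with $O(1)$ sides and diameter $O(X/h)$.

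Write the inequality defining each side as $\pm t'\le\alpha t+\beta$ with $|\alpha|\le1$, where $t,t'$ are the coordinates in a suitable order. A signed decomposition into rectangles and right triangles shows that the number of integer points is
\begin{equation}\label{eq-poly}
\text{area}-\sum_{\text{sides}}\ \sum_t\left(\{\alpha t+\beta\}-\tfrac12\right)+O(1),
\end{equation}
where $t$ runs over the integers in the projection of the side. For a side whose points have weight $1/2$, the summand is $\psi(\alpha t+\beta)$. By the Erd\H os--Tur\'an and Koksma inequalities \cite[Ch.~2]{KN}, an inner sum with $M$ terms is
\begin{equation}\label{eq-ET}
\ll\frac M{K}+\sum_{1\le k<K}\frac1k\min\left(M,\|k\alpha\|^{-1}\right)\qquad\text{for any }K\ge1 .
\end{equation}
The terms $O(1)$ in \eqref{eq-poly} add up to $O(X)$, and the side $q=Y$ contributes nothing. Three kinds of sides remain.

A side $|t'|=X/|i|$ gives $\{X/|i|\}-\frac12$ times its length, up to $O(1)$. For fixed $j$ and $h$ in a dyadic range, the length is a tame function of $i$ of size $O(X/h)$. We use partial summation and van der Corput's estimate \cite[Ch.~2]{Kra}
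\[
\sum_{1\le i\le M}\left(\{X/i\}-\tfrac12\right)\ll X^{1/3}\ln2X\qquad(M\ll\sqrt X).
\]
Summing over $j$ and the dyadic ranges, we get $O(X^{4/3}\ln^22X)$. The same holds with $i$ and $j$ interchanged.

A side on $qu+ps=\pm X$ has $\alpha=m/h$, where $|m|=\min(|i|,|j|)$. Apply \eqref{eq-ET} with $K=h/\gcd(m,h)$. The sum over $m$ is $O(Xd(h)/h+h\ln^22h)$, where $d(h)$ is the number of divisors of $h$. These sides contribute $O(X\ln^22X)$ in total.

For the sides $p=\xi q$ with $\xi=x_1,x_2$, we use
\begin{equation}\label{eq-kron}
\sum_{q\le M}\psi(q\xi)\ll M^{2/3}.
\end{equation}
For rational $\xi$ this sum is bounded. An irrational endpoint has type $\nu<3$ by admissibility, so the discrepancy of $(q\xi)_{q\le M}$ is $O(M^{-1/\nu+\varepsilon})$ by \cite[Ch.~2, Theorem 3.2]{KN}, and \eqref{eq-kron} follows. These sides contribute $\ll\sum_{h\ll\sqrt X}h(X/h)^{2/3}\ll X^{4/3}$.

It remains to add up the areas. Euler's summation formula gives
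\[
\psum_pv_2(p/q)=Vq+v_2(x_1)\psi(qx_1)-v_2(x_2)\psi(qx_2)+O(1/q).
\]
Since $Y$ is a half-integer, $\sum_{q<Y}1/q-\ln Y$ is a constant plus $O(Y^{-2})$. Together with \eqref{eq-kron}, this shows that the areas with $q<Y$ add up to
\[
X^2\left(V\ln Y+c_1+O(Y^{-4/3})\right).
\]
The substitution $p=xq$, $\lambda=X/q$ shows that the areas with $q>Y$ add up to
\[
X^2\int_{1/2}^{X/Y}\int_I\mathcal N(x,\lambda)\,dx\,\frac{d\lambda}{\lambda^3}.
\]
Apply \eqref{eq-poly} to $\mathcal N(x,\lambda)$ with $\lambda\notin\Z$, and integrate over $x\in I$. The area gives $V\lambda^2$, and the sides $|s|=\lambda$ give $c_2\lambda\psi(\lambda)+O(1)$. The sides $|u|=\lambda/x$ occur only for $x>1/2$, and they give $O(1)$ by Lemma \ref{lm-bv}(ii) in the variable $1/x$. The other two sides give $O(\ln^2(2+\lambda))$, by \eqref{eq-ET} with $K=1+\lambda$. So these areas add up to
\[
X^2\left(V\ln(X/Y)+c_3\right)+O(X\ln^22X).
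\]
This proves \eqref{eq-Z} and the theorem.
\end{proof}

\end{document}
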